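# Semialgebraic media have purely absolutely continuous spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be any semialgebraic function on $\mathbb R^n$ lying between two positive constants. We prove that $-\mu^{-1}\Delta$ has purely absolutely continuous spectrum and satisfies the limiting absorption principle at every positive energy. No condition is imposed on the signs or sizes of the jumps of $\mu$, or on the shapes, singularities and intersections of the interfaces. The main tool is a convex function whose gradient is tangent, up to a bounded error, to a prescribed semialgebraic partition of $\mathbb R^n$.

## 1. Introduction

The reduced wave operator $H=-\mu^{-1}\Delta$ is self-adjoint in $L^2(\mathbb R^n,\mu\,dx)$, with domain $H^2$. Suppose that $\mu$ jumps across unbounded interfaces. The basic questions are whether the medium can trap a wave, and whether the resolvent has boundary values on $(0,\infty)$. Some hypothesis is necessary, since oscillating coefficients $\mu=1+O(|x|^{-1})$ of Wigner–von Neumann type produce eigenvalues.

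### Previous results

The known theorems rest on one of three kinds of hypothesis.

* **Monotonicity.** Jäger and Saitō [JS1, JS2] proved absence of eigenvalues and limiting absorption when every jump satisfies $(\mu_2-\mu_1)\,x\cdot n^{(1)}\ge0$. They remark that, for non-stratified media, absence of eigenvalues seems unobtainable without additional conditions. Related estimates under sign or smallness conditions are in [PV, Fo].
* **Conical or straight geometry at infinity.** Eidus [Ei] and Saitō [Sa] treated two media separated by a cone-like graph with $x\cdot n$ bounded. Stratified and multistratified media are treated in [We, DP, DI]. Epstein and Mazzeo [EM], and recently Epstein, Mazzeo, Quinn and Vasy [EMQV], treat networks of waveguides with straight ends in a homogeneous background.
* **Large separable regions.** Square-integrable solutions are excluded if the medium is homogeneous in a cone of opening greater than $\pi$ [BFHT]. They are also excluded for junctions of three stratified half-planes whose branches make angles of at least $\pi/2$ [ABFH].

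We show that finite algebraic complexity can replace all of these hypotheses.

### Results

A function is *semialgebraic* if its graph is a finite Boolean combination of sets defined by polynomial inequalities. It need not be continuous. A real measurable function is *short-range* if it is bounded by $C\langle x\rangle^{-1-\kappa}$ for some $\kappa>0$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. Put $L^2_s=\langle x\rangle^{-s}L^2$ and $H^2_s=\langle x\rangle^{-s}H^2$.

**Theorem 1.** *Let $n\ge1$ and $\mu=\mu_0+\mu_1$, with $\mu_0$ semialgebraic and $\mu_1$ short-range. Suppose $\mu$ and $\mu_0$ lie between two positive constants. Then $H=-\mu^{-1}\Delta$ has purely absolutely continuous spectrum. For all $s>1/2$ and $\lambda>0$, the limits $(H-\lambda\mp i0)^{-1}$ exist in the operator norm from $L^2_s$ to $H^2_{-s}$, and they are locally Hölder continuous in $\lambda$.*

The theorem covers, in every dimension and for all contrasts:

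* two media separated by the zero set of an arbitrary polynomial;
* arbitrary finite polyhedral partitions, including junctions of open waveguides at any angles, with a different material in each sector;
* guides and layers that bend, widen or close up along algebraic curves and surfaces.

It follows from two more general statements.

**Theorem 2 (Rellich theorem).** *Let $V$ be bounded and semialgebraic, with $\inf V>0$. Suppose that, outside a ball, $u\in H^2_{\rm loc}$ satisfies $|(\Delta+V)u|\le C|x|^{-1-\kappa}|u|$ with $\kappa>0$, and that $\langle x\rangle^{-s}u$ is square integrable there for some $s<1/2$. Then $u$ vanishes outside a ball.*

**Theorem 3 (limiting absorption).** *Let $\mu=\mu_0+\mu_1$ and $q=q_0+q_1$, where $\mu_0,q_0$ are bounded and semialgebraic, $\mu_1,q_1$ are short-range, and $\inf\mu>0$. Put*
$$P_z=-\Delta+q-z\mu,\qquad \mathcal I=\{\lambda\in\mathbb R:\inf(\lambda\mu_0-q_0)>0\}.$$
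*For $s>1/2$, the map $z\mapsto P_z^{-1}\in\mathcal B(L^2_s,H^2_{-s})$ extends from each half-plane $\pm\operatorname{Im}z>0$ to $\mathcal I$, locally Hölder continuously.*

For Theorem 1, take $q=0$ and use $(H-z)^{-1}=P_z^{-1}\mu$, Stone's formula, and the absence of nonzero $L^2$ harmonic functions. Taking $\mu=1$ shows that a Schrödinger operator with a bounded semialgebraic potential $q$ is purely absolutely continuous above $\sup q$. The exponent $1/2$ is sharp already for constant coefficients.

Several of the cited papers allow non-semialgebraic coefficients, or also prove radiation conditions or low-frequency bounds. We make no claim in those directions.

### Method

Sections 2–4 construct a convex function $\Phi\approx\frac12|x|^2\log|x|$ adapted to the medium. It plays the role of Graf's function for arrangements of linear subspaces [Gr]. The construction draws on ideas from Lipschitz stratifications [Mos] and on the refinement of convex sets used in Whitney extension problems [Fe].

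Sections 5–6 prove Theorem 2 by induction on the dimension, in the spirit of Froese and Herbst [FH]. Section 7 uses Mourre's differential inequality [Mou] with a weakly conjugate operator [BKM].

We use the standard facts of semialgebraic geometry [BCR]: cell decomposition, semialgebraic choice, and uniform complexity bounds in families. *Nash* means analytic and semialgebraic. We write $r=|x|$, $\omega=x/r$, $\mathbb B$ for the closed unit ball, and $B[\xi]=B\xi\cdot\bar\xi$ for a symmetric matrix $B$.

## 2. Euler vectors

A *datum* $\mathcal F$ consists of a finite partition of $\mathbb R^n$ into connected Nash manifolds, called cells, and a finite set of semialgebraic functions that includes the coordinates. On each cell, each function must be Nash and either nowhere zero or identically zero. Any finite set of semialgebraic functions is contained in a datum. A *refinement* subdivides cells and adds functions.

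Let $T_x$ be the tangent space of the cell through $x$. Define the compact convex set
$$K_{\mathcal F}(x)=\{w\in T_x:\ |df(w)|\le|f(x)|\text{ for all }f\in\mathcal F\}.$$
Call $v\in T_x$ an *$\mathcal F$-Euler vector at $x$* if
$$\big|df(v)-f(x)\log|f(x)|\big|\le C|f(x)|\qquad(f\in\mathcal F),$$
where $0\log0=0$. The constant $C$ may change from one statement to the next, but never depends on $x$.

The following properties are immediate.

* Two Euler vectors differ by an element of $CK_{\mathcal F}(x)$, and adding such an element to an Euler vector gives an Euler vector.
* Refinement shrinks both $K_{\mathcal F}(x)$ and the set of Euler vectors.
* Since the coordinates belong to $\mathcal F$, every Euler vector satisfies
$$v=x\log|x|+O(|x|).\tag{2.1}$$

**Lemma 4.** *Every datum has an Euler vector at every point, with a uniform constant.*

*Proof.* By induction on dimension, it suffices to treat a cell outside a semialgebraic subset of lower dimension. Let $\mathcal V$ be the Zariski closure, in a product of projective lines, of the image of the cell under $(f)_{f\in\mathcal F}$.

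By Hironaka's theorem [Hi], there is a birational morphism to $\mathcal V$ from a smooth projective real variety with the following property. Near each real point, in suitable analytic coordinates, each $f\not\equiv0$ has the form $u(t)\prod t_j^{m_j}$, with $m_j\in\mathbb Z$ and $u$ nowhere zero. Finitely many relatively compact such charts cover the real locus.

In each chart the field $v=\sum t_j\log|t_j|\,\partial_{t_j}$ satisfies
$$df(v)/f=\sum m_j\log|t_j|+O(1)=\log|f|+O(1).$$
Outside a subset of lower dimension, these vectors can be pushed forward to the cell. ∎

**Lemma 5.** *Every datum $\mathcal F$ has a refinement $\mathcal F'$ such that, for all $x,y\in\mathbb R^n$:*

*(a) $K_{\mathcal F'}(y)\subset C\big(K_{\mathcal F}(x)+(1+|x-y|)\mathbb B\big)$.*

*(b) If $v$ is $\mathcal F'$-Euler at $y$, then $v+(x-y)\log|x-y|$ is within $O(1+|x-y|)$ of an $\mathcal F$-Euler vector at $x$.*

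*Both properties persist under further refinement of $\mathcal F'$.*

*Proof.* (a) Let $D(y)$ be the union over $x$ of the polars of $K_{\mathcal F}(x)+(1+|x-y|)\mathbb B$. It is bounded, spans $\mathbb R^n$, and depends semialgebraically on $y$.

Choose semialgebraically $\xi_1(y),\dots,\xi_n(y)\in D(y)$ whose determinant has at least half the supremal absolute value. Choose also points $x_j(y)$ whose polars contain $\xi_j(y)$. By Cramer's rule, each $\xi\in D(y)$ is a combination of the $\xi_j$ with coefficients of modulus at most $2$.

Choose $\mathcal F'$ so that each $x_j$ is Nash on each cell and maps it into a single cell of $\mathcal F$. Include in $\mathcal F'$ all functions $f\circ x_j$ with $f\in\mathcal F$, and the components of $x_j(y)-y$. If $w\in K_{\mathcal F'}(y)$, then
$$dx_j(w)\in K_{\mathcal F}(x_j),\qquad |dx_j(w)-w|\le|x_j-y|.$$
Hence $|\xi_j\cdot w|\le1$, and so $|\xi\cdot w|\le2n$ for all $\xi\in D(y)$. The bipolar theorem gives (a).

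(b) Apply Lemma 4 on $\mathbb R^{2n}$ to a datum that refines the product of $\mathcal F$ and $\mathcal F'$ and contains the components of $x-y$. We obtain an $\mathcal F$-Euler vector $v_1$ at $x$ and an $\mathcal F'$-Euler vector $v_2$ at $y$ with
$$v_1-v_2=(x-y)\log|x-y|+O(|x-y|).$$
By (a), $v-v_2=w+O(1+|x-y|)$ with $w\in CK_{\mathcal F}(x)$. The required vector is $v_1+w$. ∎

## 3. A filtration by graphs

Part (a) of the next lemma is a known Bernstein inequality for algebraic functions; see [RY].

**Lemma 6.** *(a) Let $f$ be holomorphic in the unit disc and satisfy a nontrivial polynomial equation $P(t,f(t))=0$ of degree at most $d$. Then $|f^{(j)}(0)|\le C_{d,j}\max_{[-1/2,1/2]}|f|$. If $f$ has no zeros, then $|f'(0)|\le C_d|f(0)|$.*

*(b) Given finitely many semialgebraic functions on an open semialgebraic set $U\subset\mathbb R^k$, there is a nonconstant real polynomial $Q$, vanishing on $\partial U$, with the following property. On any complex ball, or disc in a complex line, that is centred in $U$ and avoids $\{Q=0\}$, each function extends holomorphically and is either nowhere zero or identically zero.*

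*(c) For each nonconstant real polynomial $Q$ there is a closed semialgebraic set $\Sigma\subset\mathbb R^k$ of dimension less than $k$, containing the real zeros of $Q$, such that $Q\neq0$ on the complex ball of radius $c\operatorname{dist}(y,\Sigma)$ about each real $y$.*

*Proof.* (a) Take a sequence $f_l$ with maximum modulus $1$ on $[-1/2,1/2]$. After normalizing and passing to a subsequence, $P_l\to P\ne0$. For radii arbitrarily close to $1$, there is a connected compact set in the disc that contains the circle of that radius, meets $[-1/2,1/2]$, and avoids the zeros of the leading coefficient of $P(t,\cdot)$.

Fix a large $A$. For large $l$, we have $P_l(t,w)\ne0$ when $t$ is in this set and $|w|=A$. By connectedness, $|f_l|<A$ there. So a subsequence converges locally uniformly to a nonzero function, which is zero-free if the $f_l$ are, by Hurwitz's theorem. Both bounds follow by contradiction.

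(b) Each function satisfies a squarefree equation $P(y,w)=0$, which we may take divisible by $w$. Let $Q$ be a multiple of the leading coefficients and discriminants in $w$ that also vanishes on $\partial U$ and where the functions fail to be Nash. Over $\{Q\ne0\}$ the roots are distinct and locally holomorphic, and one of them is $0$.

(c) Choose a finite set of real unit vectors $e$ at which the top-degree part of $Q$ is nonzero, and on which no nonzero homogeneous polynomial of degree at most $\deg Q$ vanishes identically. Let $\Sigma$ be the closure of the union of the sets
$$\{y:\ Q(y+i\tau e)=0\text{ for some }\tau\in\mathbb R\}.$$
Each of these meets every line parallel to $e$ in a finite set, so $\dim\Sigma<k$.

Every root of $\tau\mapsto Q(y+\tau e)$ has $|\operatorname{Re}\tau|\ge\delta:=\operatorname{dist}(y,\Sigma)$. Thus $|\partial_e^jQ(y)|\le C\delta^{-j}|Q(y)|$. By the choice of directions, the same bound holds for all derivatives of order $j$. Taylor's formula finishes the proof. ∎

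A *sheet* is a point or, after a permutation of coordinates, a graph
$$\Gamma=\{(y,g(y)):y\in U\},$$
where $U\subset\mathbb R^k$ is open and semialgebraic, $g$ is Nash, and $Dg$ is bounded. We allow $k=n$. Every semialgebraic set is a finite disjoint union of sheets: stratify it, subdivide according to the largest Plücker coordinate of the tangent space, and apply cell decomposition.

Fix a datum $\mathcal F$. Start with this datum and with the list consisting of the single sheet $\mathbb R^n$. While the list contains a sheet of positive dimension, do the following.

1. Remove a sheet $\Gamma$ of maximal dimension $k$.
2. Replace the current datum by its refinement from Lemma 5, refined further so that $\Gamma$ is a union of cells.
3. Apply Lemma 6(b) to the components of $g$ and to $f(y,g(y))$ for all $f$ in the new datum. Arrange that $Q$ also vanishes on the projections of the cells in $\Gamma$ of dimension less than $k$. Take $\Sigma$ from Lemma 6(c).
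4. Decompose $\overline\Gamma\cap(\Sigma\times\mathbb R^{n-k})$ into sheets, all of dimension less than $k$, and add them to the list.

The process terminates. Let $Z_0$ consist of the remaining points and the origin. Number the removed sheets in reverse order, as $\Gamma_1,\dots,\Gamma_m=\mathbb R^n$, and set $Z_i=Z_0\cup\Gamma_1\cup\dots\cup\Gamma_i$. Let $\mathcal F_i$ and $\mathcal F_{i-1}$ be the data before and after $\Gamma_i$ is processed. Thus $\mathcal F_m=\mathcal F$, and $\mathcal F_{i-1}$ is a refinement of $\mathcal F_i$ as in Lemma 5.

Suppose $p\in\overline{\Gamma_i}$ and $\delta=\operatorname{dist}(p,Z_{i-1})>0$. By step 4, $p=(y,g(y))\in\Gamma_i$. Following the graph along a shortest segment from $y$ to $\Sigma$ shows that $\operatorname{dist}(y,\Sigma)\ge c\delta$. So the functions in step 3 extend holomorphically to a complex ball of radius $c\delta$ about $y$. Lemma 6(a), applied along real directions, gives
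$$|D^jg(y)|\le C_j\delta^{1-j}\quad(j\ge1),\qquad c\delta\,\mathbb B\cap T_p\Gamma_i\subset K_{\mathcal F_{i-1}}(p)\subset T_p\Gamma_i.\tag{3.1}$$
Also, all $\mathcal F_{i-1}$-Euler vectors at $p$ are tangent to $\Gamma_i$.

For a parameter $L\ge1$ and a small constant $c_0>0$, put
$$d_i(x)=L+\operatorname{dist}(x,Z_i),\qquad \mathcal T_i=\{d_i<c_0d_{i-1}\}.$$
Then $d_0\asymp L+|x|$ and $d_m=L$.

Let $x=(y,z)\in\mathcal T_i$, in the coordinates of $\Gamma_i$. A nearest point of $\overline{Z_i}$ lies on $\Gamma_i$, at distance $\asymp d_{i-1}(x)$ from $Z_{i-1}$. If $c_0$ is small, then $p_i(x)=(y,g(y))$ is therefore defined, and
$$L+|x-p_i(x)|\asymp d_i(x),\qquad \operatorname{dist}(p_i(x),Z_{i-1})\asymp d_{i-1}(x).\tag{3.2}$$
These constants do not depend on $L$. On $\mathcal T_i$, let $T_i(x)$ be the orthogonal projection onto $T_{p_i(x)}\Gamma_i$. Put $T_i=0$ elsewhere, and $N_i=I-T_i$.

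## 4. The convex function

**Proposition 7.** *For every datum $\mathcal F$ there is a constant $C_*$ with the following property. For every $\Lambda\ge1$ there are $L\ge1$ and $\Phi\in C^\infty(\mathbb R^n)$ such that, with $X=\nabla\Phi$:*

*(a) $X(x)$ is within bounded distance of an $\mathcal F$-Euler vector at $x$.*

*(b) $D^j\Phi$ is bounded for each $j\ge3$.*

*(c) $D^2\Phi\ge\Lambda I+\sum_{i=1}^m\log(d_{i-1}/d_i)\,T_i$.*

*(d) For large $r$,*
$$|\Phi-\tfrac12r^2\log r|\le C_*r^2,\qquad |X-x\log r|\le C_*r,$$
$$|D^2\Phi\,\omega-\omega\log r|\le C_*,\qquad \|D^2\Phi\|\le\log r+C_*.$$

*Proof.* All constants in this proof are independent of $L$. We construct smooth functions $\Phi_0,\dots,\Phi_m$ such that:

* (I) $|D^j\Phi_i|\le C_jd_i^{2-j}$ for $j\ge3$.
* (II) $D^2\Phi_i=(\log d_i)I+\sum_{l\le i}\log(d_{l-1}/d_l)T_l+O(1)$.
* (III) $\nabla\Phi_i(x)$ is within $O(d_i(x))$ of an $\mathcal F_i$-Euler vector at $x$.

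Take $\Phi_0=\frac14(L^2+r^2)\log(L^2+r^2)$. Here (I) and (II) are direct, and (III) follows from Lemma 4 and (2.1). Now suppose $\Phi_{i-1}$ has been constructed, and write $d=d_{i-1}$.

*Step 1: the correction.* For $x\in\mathcal T_i$, write $p=p_i(x)$ and set
$$\zeta=N_i(x-p),\qquad b=N_i\nabla\Phi_{i-1}(p),\qquad \varsigma=(L^2+|\zeta|^2)^{1/2}\asymp d_i.$$
Since $N_iDp=0$, (3.1) gives
$$D\zeta=N_i+O(\varsigma/d),\qquad |D^j\zeta|\le C_jd^{1-j}\quad(j\ge1).$$

We claim that $|D^jb|\le C_jd^{1-j}$ for all $j\ge0$. For $j=0$ this follows from (III), because $\mathcal F_{i-1}$-Euler vectors at $p$ are tangent to $\Gamma_i$.

For $j\ge1$, let $(\ell',\ell'')$ be the affine Taylor polynomial of $\nabla\Phi_{i-1}$ at $p$, split according to $\mathbb R^k\times\mathbb R^{n-k}$. By (I), the remainder has $j$-th derivatives $O(d^{1-j})$ on a ball of radius $cd$, for all $j\ge0$. On the graph,
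$$N_i(\ell',\ell'')=N_i(0,\ \ell''-Dg\,\ell').$$
As a function of $y$, the vector $\ell''-Dg\,\ell'$ is holomorphic on a complex ball of radius $cd$ and algebraic of bounded degree on each line. By the case $j=0$, it is $O(d)$ on the real ball. Lemma 6(a) proves the claim.

Let $\tilde d\asymp d$ be a regularized distance, so that $|D^j\tilde d|\le C_jd^{1-j}$. Let $\chi$ be smooth and equal to $1$ near $0$, with support so small that $\chi(\varsigma/\tilde d)\neq0$ implies $d_i\le c_0d/2$. Define
$$\Psi=\chi(\varsigma/\tilde d)\Big(-b\cdot\zeta+\tfrac12\varsigma^2\log(\varsigma/\tilde d)\Big),\qquad \Phi_i=\Phi_{i-1}+\Psi,$$
with $\Psi=0$ outside $\mathcal T_i$. This function is smooth.

We have $D^2(\varsigma^2/2)=N_i+O(\varsigma/d)$, and $D^j(\varsigma^2)=O(d^{2-j})$ for $j\ge3$. Also $D^j\log(\varsigma/\tilde d)=O(\varsigma^{-j})$ for $j\ge1$, and $\varsigma\asymp d$ where $\chi$ varies. Since $t\log(1/t)$ is bounded on $(0,1]$, Leibniz's rule gives
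$$|\Psi|\le Cd^2,\qquad |\nabla\Psi|\le Cd,\qquad D^2\Psi=\log(d_i/d)N_i+O(1),\tag{4.1}$$
and $|D^j\Psi|\le C_jd_i^{2-j}$ for $j\ge3$. This proves (I) and (II).

*Step 2: proof of (III).* Fix a small $c_1>0$. Where $d_i\ge c_1d$, (III) follows from the induction hypothesis and (4.1).

Suppose $d_i(x)<c_1d(x)$. Let $p^*\in\Gamma_i$ be a point of $\overline{Z_i}$ nearest to $x$. For $c_1$ small, $\chi=1$ near the segment $x_t=p^*+t(x-p^*)$, $0\le t\le1$. Since $\zeta(p^*)=0$,
$$\nabla\Phi_i(p^*)=T_i\nabla\Phi_{i-1}(p^*)+O(L).\tag{4.2}$$
The first term differs from an $\mathcal F_{i-1}$-Euler vector by a tangent vector of length $O(d)$. By (3.1), it is itself $\mathcal F_{i-1}$-Euler.

Next we show that, for $l\le i$,
$$\|N_i(p^*)\,T_l(x_t)\|\le C\,d_l(x_t)/d_{l-1}(x_t).\tag{4.3}$$
We may assume $x_t\in\mathcal T_l$. Then $|p_l(x_t)-p^*|\le Cd_l(x_t)$. For $l=i$, use the bound on $D^2g$ in (3.1). For $l<i$, let $w$ be a unit vector in the range of $T_l(x_t)$. By (3.1) and Lemma 5(a),
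$$c\,d_{l-1}w\in K_{\mathcal F_{l-1}}(p_l(x_t))\subset C\big(K_{\mathcal F_l}(p^*)+d_l\mathbb B\big).$$
Since $K_{\mathcal F_l}(p^*)\subset K_{\mathcal F_{i-1}}(p^*)\subset T_{p^*}\Gamma_i$, (4.3) follows.

The vector $x-p^*$ is normal to $\Gamma_i$ at $p^*$. So (II) and (4.3) give
$$D^2\Phi_i(x_t)(x-p^*)=(x-p^*)\log(L+t|x-p^*|)+O(|x-p^*|).$$
Integrating in $t$,
$$\nabla\Phi_i(x)=\nabla\Phi_i(p^*)+(x-p^*)\log|x-p^*|+O(d_i(x)).$$
Now (4.2) and Lemma 5(b) give (III).

*Step 3: conclusion.* Put $\Phi=\Phi_m$. Since $d_m=L$, statements (a)–(c) follow from (I)–(III) once $L$ is large. The first two bounds in (d) follow from (4.1). Formula (II) can be rewritten as
$$D^2\Phi=(\log d_0)I-\sum_i\log(d_{i-1}/d_i)N_i+O(1),$$
which gives the fourth bound.

For the third, let $x\in\mathcal T_i$ with $r$ large. By Lemma 4 and (2.1), some vector $p\log|p|+O(|p|)$ is tangent to $\Gamma_i$ at $p=p_i(x)$. Hence $|N_i\omega|\le C/\log r+Cd_i/r$, and $\log(d_{i-1}/d_i)|N_i\omega|\le C$. Outside $\mathcal T_i$ the logarithm is bounded. ∎

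We record two consequences. First, (c) and (d) imply, for large $r$,
$$D^2\Phi\ge(\log r)\,\omega\otimes\omega-3C_*I.\tag{4.4}$$

Second, let $a$ be bounded and semialgebraic, and suppose $\mathcal F$ contains $a+1+\|a\|_\infty$. The variation of $a$ along lines is uniformly bounded, so $a\in BV_{\rm loc}$. By (a), we have $|X\cdot\nabla a|\le C(1+|\nabla a|)$ on open cells, and the normal component of $X$ is bounded on cells of codimension one. Smaller cells carry no mass of $Da$. Thus, as measures,
$$|X\cdot\nabla a|\le C\mathfrak m,\qquad \mathfrak m:=dx+|Da|.\tag{4.5}$$
Estimate a test function $\phi$ by its supremum on each coordinate line, and use the bounded variation of $a$ on that line. This gives
$$\int|\phi|\,d\mathfrak m\le C\|\phi\|_{W^{1,1}},\qquad \int|\phi|\,d\mathfrak m\le C\|\phi\|_p^{1-1/p}\|\nabla\phi\|_p^{1/p}.\tag{4.6}$$
The second bound is for $1<p<\infty$ and $\phi$ supported in a ball of radius $2$.

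## 5. Coercivity on approximate solutions

In Sections 5 and 6 we assume Theorem 2 in all dimensions $1\le n'<n$. By unique continuation for bounded potentials, $\Delta+V$ then has trivial $L^2$ kernel in those dimensions, for every bounded semialgebraic $V$ with $\inf V>0$. Fix such a $V$ on $\mathbb R^n$.

**Lemma 8.** *Every sequence $V_j$ of translates of $V$ has a subsequence converging almost everywhere to a semialgebraic function with the same bounds.*

*Proof.* Choose nonzero polynomials $P,Q$ such that $P(x,V(x))=0$ and $V$ is continuous off $\{Q=0\}$. Along a subsequence, their normalized translates converge to nonzero polynomials $P_\infty,Q_\infty$.

Up to a null set, $\mathbb R^n$ is a finite union of connected open cells on which $Q_\infty\ne0$, $P_\infty(x,\cdot)\not\equiv0$, and the real roots of $P_\infty(x,\cdot)$ are distinct continuous semialgebraic functions. On a connected compact subset of such a cell, $V_j$ is continuous for large $j$, and its graph approaches the union of the graphs of the roots. So $V_j$ is uniformly close to a single root. A diagonal argument finishes the proof. ∎

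**Lemma 9.** *For all $M,E_0\ge0$ there are $R,C$ such that*
$$M\|v\|^2\le\int D^2\Phi[\nabla v]+C\|(\Delta+V(\cdot+h)+E)v\|^2$$
*for all $h\in\mathbb R^n$, $0\le E\le E_0$, and $v\in H^2$ with compact support in $\{r>R\}$.*

*Proof.* Otherwise there are translates $V_j$, numbers $E_j\to E$, and functions $v_j$ supported in $\{r>j\}$ with
$$\|v_j\|=1,\qquad \int D^2\Phi[\nabla v_j]\le M,\qquad f_j:=(\Delta+V_j+E_j)v_j\to0\ \text{ in }L^2.$$
Let $i$ be the least index for which the mass of $v_j$ on some set $\{d_i\le b\}$ does not tend to zero. Such an index exists because $d_m=L$, and $i\ge1$.

By minimality, there are $R_j\to\infty$ such that the mass on $\{d_{i-1}\le R_j\}$ tends to zero. Along a subsequence, the mass on
$$G_j=\{d_i\le b,\ d_{i-1}>R_j\}$$
is therefore bounded below.

Use the coordinates $(y,z)\in\mathbb R^k\times\mathbb R^{n-k}$ of $\Gamma_i$, where $k\ge1$. Choose points $(y_\nu,z_\nu)\in G_j$ such that the $y_\nu$ form a maximal $1$-separated subset of the projection of $G_j$. Put
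$$S_\nu=\{|y-y_\nu|<2,\ |z-z_\nu|<R_j^{1/2}\},\qquad S'_\nu=\{|y-y_\nu|\le1,\ |z-z_\nu|\le b'\}.$$
The slabs $S_\nu$ have bounded overlap. By (3.2), the $S_\nu'$ cover $G_j$ for a fixed $b'$.

On $S_\nu$ we have $d_{i-1}/d_i\ge cR_j^{1/2}$. Proposition 7(c) then gives $\delta_j\to0$ with
$$\sum_\nu\int_{S_\nu}\big(|f_j|^2+|T_i\nabla v_j|^2\big)\le\delta_j.$$
Hence, for each $j$, some $\nu$ satisfies
$$0<\int_{S_\nu}\Big(|v_j|^2+\delta_j^{-1}\big(|f_j|^2+|T_i\nabla v_j|^2\big)\Big)\le C\int_{S'_\nu}|v_j|^2.$$

Translate this slab to the origin, and normalize $v_j$ in $L^2(S'_\nu)$. By (3.1), $T_i$ varies by $O(1/R_j)$ on the slab. By interior elliptic estimates and Lemma 8, a subsequence converges in $H^1_{\rm loc}$ to a nonzero $v\in L^2(\{|y|<2\}\times\mathbb R^{n-k})$ with
$$(\Delta+V_\infty+E)v=0,\qquad T\nabla v=0.$$
Here $V_\infty$ is bounded and semialgebraic, $\inf V_\infty>0$, and $T$ projects onto the graph of a linear map $G$.

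If $k=n$, then $v$ is a nonzero constant, which contradicts the equation. Otherwise $v(y,z)=\phi(z-Gy)$ with $0\ne\phi\in L^2(\mathbb R^{n-k})$. For almost every $y$,
$$\operatorname{div}\big((I+GG^{\mathsf T})\nabla\phi\big)+\big(V_\infty(y,\cdot+Gy)+E\big)\phi=0.$$
After a linear change of variables, this contradicts the induction hypothesis. ∎

We use Lemma 9 in localized form. Fix $0<\beta\le1/2$. Take a smooth partition $\sum\chi_\nu^2=1$ subordinate to balls $B_\nu=B(x_\nu,r_\nu^\beta)$ of bounded overlap, where $r_\nu=2+|x_\nu|$ and $|D^j\chi_\nu|\le C_jr_\nu^{-j\beta}$.

Apply the lemma to a translate of $\chi_\nu v$. For large $r_\nu$, $|h|\le r_\nu^\beta$ and $0\le E\le E_0$, we get
$$M\|\chi_\nu v\|^2\le2\int\chi_\nu^2\,D^2\Phi(x+h)[\nabla v]+C\|\chi_\nu(\Delta+V+E)v\|^2+o(1)\|v\|^2_{H^1(B_\nu)}.\tag{5.1}$$
Here $o(1)\to0$ as $r_\nu\to\infty$, for fixed $M$ and $E_0$.

## 6. Proof of Theorem 2

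For a smooth real vector field $Y$, put $A=Y\cdot\nabla+\frac12\operatorname{div}Y$. For real $W\in L^\infty_{\rm loc}$ and $v\in C_c^\infty$, integration by parts gives
$$2\operatorname{Re}\langle(-\Delta-W)v,Av\rangle=\int\Big(2\operatorname{Sym}DY[\nabla v]-\tfrac12(\Delta\operatorname{div}Y)|v|^2\Big)+\langle Y\cdot\nabla W,|v|^2\rangle.\tag{6.1}$$

Fix $0<\varepsilon<\min(1,1-2s)$ and a datum containing $V+1+\|V\|_\infty$. The parameter $\Lambda$ is chosen below. For large $r$, define $\rho$ by $\Phi=\frac12\rho^2\log\rho$. Then $X=w(\rho)\nabla\rho$, where $w=\rho\log\rho+\rho/2$. By Proposition 7(d),
$$\rho=r+O(r/\log r),\qquad \nabla\rho=\omega+O(1/\log r),$$
with constants depending only on $C_*$. Also
$$wD^2\rho=D^2\Phi-w'\,\nabla\rho\otimes\nabla\rho,\qquad D^j\rho=O(1/r)\quad(j\ge2).$$

Call a smooth function $\alpha>0$ on $[3,\infty)$ *admissible* if
$$\rho\,|(\alpha^2)'|\le\min(4\alpha^2,\ 1/\log\rho).$$
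Put $F=\int_3^\rho\alpha$ and $\theta=\rho^{\varepsilon-1}$.

**Lemma 10.** *For a suitable $\Lambda$, there are $R,C$ such that*
$$\int\theta e^{2F}|u|^2\le C\int\theta e^{2F}(r\log r)^2|(\Delta+V)u|^2\tag{6.2}$$
*for every admissible $\alpha$ and every $u\in H^2$ with compact support in $\{\rho\ge R\}$.*

*Proof.* We may take $u$ real and smooth. Set
$$v=e^Fu,\qquad f=e^F(\Delta+V)u,\qquad E=|\nabla F|^2,\qquad Sv=2\nabla F\cdot\nabla v+(\Delta F)v.$$
Then
$$(\Delta+V+E)v=Sv+f.\tag{6.3}$$
Write
$$I_0=\int\theta v^2,\quad I_1=\int\theta|\nabla v|^2,\quad \mathcal Q=\int\theta D^2\Phi[\nabla v],\quad \mathcal N=\int\theta(r\log r)^2f^2.$$
Note that $\mathcal Q\ge\Lambda I_1$. All estimates below are uniform in $\alpha$. The constants $C_1,C_2$ depend only on $C_*$, provided $R$ is large in terms of $\Lambda$.

Multiply (6.3) by $\theta v$ and integrate. The term $Sv$ contributes $O(\int\theta r^{-1}\sqrt E\,v^2)$, so
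$$\int\theta Ev^2\le2I_1+C(I_0+\mathcal N).\tag{6.4}$$

Next pair (6.3) with $2Av$, where $Y=\theta X$, and use (6.1) with $W=V+E$. We estimate the terms in turn.

* By (4.4),
$$DY=\theta\big(D^2\Phi-(1-\varepsilon)(w/\rho)\nabla\rho\otimes\nabla\rho\big)\ge\theta(\varepsilon D^2\Phi-C_1I).$$
Also $\Delta\operatorname{div}Y=O(\theta)$.
* By (4.5) and (4.6), $|\langle Y\cdot\nabla V,v^2\rangle|\le I_1+CI_0$.
* Since $E=\alpha^2|\nabla\rho|^2$, admissibility and Proposition 7(d) give
$$X\cdot\nabla E=w(\alpha^2)'|\nabla\rho|^4+2\alpha^2\big(D^2\Phi[\nabla\rho]-w'|\nabla\rho|^4\big)\ge-C_1(1+E).$$
* Put $g=\alpha/w$, so that $\nabla F=gX$. Then $2Av=(\theta/g)Sv+\theta bv$, where $b=X\cdot\nabla\log(\theta/g)=O(\log r)$. For large $r$ we have $gb^2\le1+E$. Therefore
$$2\langle Sv,Av\rangle\ge\tfrac12\int(\theta/g)(Sv)^2-\tfrac12\int\theta(1+E)v^2.$$
* Finally, $2|\langle f,Av\rangle|\le I_1+I_0+C\mathcal N$.

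Together with (6.4), these bounds give
$$2\varepsilon\mathcal Q+\tfrac12\int(\theta/g)(Sv)^2\le C_2I_1+C(I_0+\mathcal N).$$
Fix $\Lambda\ge C_2/\varepsilon$. Then, with $C_3$ independent of large $R$,
$$\mathcal Q+\int\theta Ev^2+\int(\theta/g)(Sv)^2\le C_3(I_0+\mathcal N).\tag{6.5}$$

Take $E_0=4C_3$ and $M=16C_3$. By (6.5), the region $\{E>E_0\}$ contributes at most $(I_0+\mathcal N)/4$ to $I_0$.

Since $|\nabla E|\le CE/r$, the function $E$ is within $o(1)$ of a constant in $[0,E_0]$ on each distant ball $B_\nu$ that meets $\{E\le E_0\}$. Apply (5.1) with $h=0$ on these balls, multiply by $\theta(x_\nu)$, and sum. Using (6.3), we get, as $R\to\infty$,
$$\int_{E\le E_0}\theta v^2\le\frac4M\mathcal Q+C\int_{E\le2E_0}\theta(Sv)^2+C\mathcal N+o(1)(I_0+I_1).$$
On $\{E\le2E_0\}$ we have $g=o(1)$. By (6.5), the right side is thus at most $(\frac14+o(1))I_0+C\mathcal N$. Adding the two regions gives $I_0\le C\mathcal N$ for large $R$. ∎

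We need weights that are bounded but arbitrarily steep on a given interval. Put $t=\log\rho$, and let $y=\alpha^2$ solve
$$\frac{dy}{dt}=-\frac{4y}{1+4ty},\qquad y(\log3)=y_0>0.$$
This $\alpha$ is admissible. Since $d(te^y)/dy=-e^y/(4y)$, we have $y\to0$ and $t\le C+\frac14\log(1/y)$, with $C$ depending on $y_0$. Thus $\alpha=O(\rho^{-2})$, and $F$ is bounded. As $y_0\to\infty$, $\alpha\to\infty$ uniformly on compact sets.

Let $u$ be as in Theorem 2. By elliptic estimates, $\langle x\rangle^{-s}\nabla u$ is also square integrable near infinity. Multiply $u$ by a cutoff that rises from $0$ to $1$ on $R\le\rho\le R+1$, and by a second cutoff $\chi(x/R')$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Apply (6.2).

For fixed large $R$, the term coming from $Cr^{-1-\kappa}|u|$ is absorbed on the left. The error from the second cutoff is $O(R'^{\,\varepsilon-1+2s}\log^2R')$, which tends to zero as $R'\to\infty$. Therefore
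$$e^{2F(R+2)}\int_{\rho>R+2}\theta|u|^2\le Ce^{2F(R+1)},$$
with $C$ independent of $y_0$. Letting $y_0\to\infty$ shows that $u=0$ for $\rho>R+2$.

This completes the induction. Theorem 2 and (5.1) now hold in every dimension. ∎

## 7. Proof of Theorem 3

Mourre's method requires a bound on a second commutator. We obtain it by averaging $X$ in its own direction, and must check that the averaging preserves tangency. Below, $a$ denotes either $\mu_0$ or $q_0$.

### 7.1. Regularity of the medium along $X$

Up to a set of lower dimension, the jump set of the indicator function of $\{(x,t):t<a(x)\}$ is a finite disjoint union of $n$-dimensional sheets in $\mathbb R^{n+1}$, with constant jump on each. For each such sheet $\{(y,g(y)):y\in U\}$, take $Q$ from Lemma 6(b) applied to $g$. Regard $Q$ also as a polynomial in $(x,t)$.

Choose $\mathcal F$ to contain $a+1+\|a\|_\infty$ and all the functions $x\mapsto(\partial^\alpha Q)(x,0)$, for both choices of $a$ and all sheets. Take $\Phi$ from Proposition 7 with $\Lambda=1$.

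**Lemma 11.** *There is $\gamma\in(0,1/4]$ with the following property. If $r=|x_0|$ is large, $e=X(x_0)/|X(x_0)|$, and $\phi\in C_c^\infty(B(x_0,2))$, then*
$$|\langle\partial_e^3a,\phi\rangle|\le Cr^{-1-\gamma}\|\phi\|_{C^2}.$$

*Proof.* Regard $\phi$ as a function on $\mathbb R^{n+1}$ independent of $t$. Write $(e,0)=(e',e'')$ in the coordinates of a sheet. By the Gauss–Green formula, $\langle\partial_e^3a,\phi\rangle$ is a signed sum, over the sheets, of the integrals
$$\int_U b(y)\,(\partial_e^2\phi)(y,g(y))\,dy,\qquad b=e''-\partial_{e'}g.\tag{7.1}$$
The pointwise bounds preceding (4.5) say that $(X,0)$ has bounded normal component on the sheet. Since $|X(x_0)|\asymp r\log r$ and $DX=O(\log r)$,
$$|b|\le C(1+|x-x_0|)/r\tag{7.2}$$
at points of the sheet lying over $x\in B(x_0,r/2)$.

Let $y_0$ be the $y$-component of $(x_0,0)$. Only a ball of fixed radius about $y_0$ contributes to (7.1). Let $d=\deg Q$, and put
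$$m_0=\max_\alpha|\partial^\alpha Q(y_0)|,\qquad \tilde Q=Q/m_0.$$
Then $c\le m_0\le Cr^d$. Proposition 7(a) gives $|X\cdot\nabla_x\partial^\alpha Q|\le Cm_0\log r$ at $(x_0,0)$. Hence all Taylor coefficients of $\partial_{e'}\tilde Q$ at $y_0$ are $O(1/r)$.

Let $\psi=\psi_0(r^{1/4}\tilde Q)$, where $\psi_0$ is smooth, vanishes on $[-1,1]$, and equals $1$ outside $[-2,2]$. On our fixed ball, $\partial_{e'}^j\psi=O(r^{-3/4})$ for $j=1,2$. The Remez inequality [BG] bounds the measure of $\{|\tilde Q|\le\delta\}$ in this ball by $C\delta^{1/d}$. So inserting $\psi$ into (7.1) causes an error $O(r^{-1-1/(4d)})\|\phi\|_{C^2}$.

Now suppose $|\tilde Q(y)|\ge r^{-1/4}$ and $(y,g(y))\in\operatorname{supp}\phi$. Put $T=r^{1/(2d)}$. For complex $|\tau|<T$,
$$|\tilde Q(y+\tau e')-\tilde Q(y)|\le CT^d/r<r^{-1/4}.$$
So $\tau\mapsto b(y+\tau e')$ is holomorphic in this disc, and the real diameter stays in $U$. This function is algebraic of bounded degree, and it is $O(T/r)$ on the diameter by (7.2). Lemma 6(a) yields
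$$\partial_{e'}b=O(1/r),\qquad \partial_{e'}^2b=O(1/(rT)).$$

For any smooth $\varphi$,
$$(\partial_e\varphi)(y,g(y))=\partial_{e'}[\varphi(y,g(y))]+O(|b||\nabla\varphi|).$$
Use this and integrate by parts, twice. There are no boundary terms, because $Q=0$ on $\partial U$. The integral with $\psi$ inserted becomes
$$\int\partial_{e'}^2(\psi b)\,\phi\,dy+O(r^{-2})\|\phi\|_{C^2}=O\big((rT)^{-1}+r^{-7/4}\big)\|\phi\|_{C^2}.$$
Take $\gamma$ to be the least of the numbers $1/(4d)$. ∎

### 7.2. The conjugate operator

Put $p=1+1/n$. By Sobolev's inequality, $\|u\bar v\|_{W^{2,p}}\le C\|u\|_{H^2}\|v\|_{H^2}$ on unit balls. Use the partition $\chi_\nu$ of Section 5 with
$$\beta=\frac{\gamma}{6+2(n+1)(n+2)}.$$
Let $e_\nu=X(x_\nu)/|X(x_\nu)|$, or any unit vector if $X(x_\nu)=0$. Let $\ell_\nu=r_\nu^{\beta/2}$. Fix an even $\psi\in C_c^\infty(-1,1)$ with $\psi\ge0$ and $\int\psi=1$. Define
$$\mathsf A_\nu f=\int f(\cdot+\tau\ell_\nu e_\nu)\psi(\tau)\,d\tau,\qquad X_\nu=\mathsf A_\nu X.$$

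Fix $0<\varepsilon<\min(\beta/4,\kappa,2s-1)$. From now on,
$$\theta=\langle x\rangle^{\varepsilon-1},\qquad Y=\theta\sum_\nu\chi_\nu^2X_\nu,\qquad A=Y\cdot\nabla+\tfrac12\operatorname{div}Y,\qquad \|u\|_{\mathcal G}^2=\sum_{j\le2}\int\theta|D^ju|^2.$$

**Lemma 12.** *The forms $[\mu,A]$, $[q,A]$ and $[[P_z,A],A]$ are bounded with respect to $\|\cdot\|_{\mathcal G}$, locally uniformly in $z$. Moreover, for real $\lambda$,*
$$\langle[P_\lambda,A]u,u\rangle\ge2\varepsilon\int\theta\,\mathcal H[\nabla u]-C\|u\|_{\mathcal G}^2,\qquad \mathcal H:=\sum_\nu\chi_\nu^2\,\mathsf A_\nu D^2\Phi\ge I.\tag{7.3}$$

*Proof.* On bounded regions the form bounds follow by integration by parts, because the coefficients of $P_z$ are bounded. The same argument treats $\mu_1$ and $q_1$ globally, since $|Y|^2\langle x\rangle^{-1-\kappa}\le C\theta$.

We now work within distance $O(r_\nu^\beta)$ of a distant point $x_\nu$. Write $r=r_\nu$, $e=e_\nu$, $\ell=\ell_\nu$ and $R=|X(x_\nu)|\asymp r\log r$.

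*Step 1: smooth terms.* Together with all their derivatives,
$$X_\nu-X=O(\ell\log r),\qquad \tilde X:=X-Re=O(r^{2\beta}),\qquad Y-\theta Re=O(\theta r^{2\beta}).$$
For $j\ge1$ we have $\partial_eD^jX_\nu=O(\ell^{-1}\log r)$. The directions of overlapping balls differ by $O(r^{2\beta-1})$. Write $Y=\theta\big(X+\sum\chi_\nu^2(X_\nu-X)\big)$ and differentiate. For $j\ge1$ we obtain
$$D^jY=O(\theta\log r),\qquad \partial_eD^jY=O(\theta r^{-\beta/2}\log r),\qquad \Delta\operatorname{div}Y=O(\theta),$$
$$DY=\theta\big(\mathcal H-(1-\varepsilon)(\log r)\,\omega\otimes\omega+O(1)\big).$$
By (4.4), $\operatorname{Sym}DY\ge\theta(\varepsilon\mathcal H-CI)$.

The coefficients of the second-order operator $[[\Delta,A],A]$ are sums of terms $Y\cdot\nabla D^jY$ and $D^jY\,D^kY$ with $j,k\ge1$. These are $O(\theta)$, because $\theta R=O(r^\varepsilon\log r)$ and $\varepsilon<\beta/4$.

*Step 2: averaging preserves tangency.* Put
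$$\sigma=X\cdot\nabla a,\qquad \sigma_\nu=X_\nu\cdot\nabla a,\qquad J=\sigma_\nu-\mathsf A_\nu\sigma.$$
Let $\phi$ be supported in a ball of radius $2$ in our region. By (4.5) and (4.6),
$$|\langle J,\phi\rangle|\le Cr^\beta\|\phi\|_p^{1-1/p}\|\nabla\phi\|_p^{1/p}.\tag{7.4}$$

Since $R\,\partial_ea=\sigma-\tilde X\cdot\nabla a$, the measure $\partial_ea$ has mass $O(r^{2\beta-1})$ on such balls. The direction $e_0$ of $X$ at the centre of the ball differs from $e$ by $O(r^{2\beta-1})$, so $\partial_{e_0}a$ satisfies the same bound. Factoring $\partial_e^3-\partial_{e_0}^3$ shows that
$$|\langle(\partial_e^3-\partial_{e_0}^3)a,\phi\rangle|\le Cr^{4\beta-2}\|\phi\|_{C^2}.$$
Thus Lemma 11 holds throughout our region with the fixed direction $e$.

Now
$$J=R(1-\mathsf A_\nu)\partial_ea+\int\tilde X(\cdot+\tau\ell e)\cdot\nabla\big(a-a(\cdot+\tau\ell e)\big)\psi(\tau)\,d\tau.$$
Use Taylor's formula to second order in the first term, where the linear part vanishes because $\psi$ is even. Use it to first order in the second term. This gives
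$$|\langle J,\phi\rangle|\le C\big(R\ell^2r^{-1-\gamma}+\ell r^{4\beta-1}\big)\|\phi\|_{C^2}\le Cr^{5\beta-\gamma}\|\phi\|_{C^2}.\tag{7.5}$$

Let $\phi$ be supported in a unit ball, and let $\phi_\delta$ be its mollification at scale $\delta=r^{-2\beta(n+1)}$. Apply (7.4) to $\phi-\phi_\delta$ and (7.5) to $\phi_\delta$. By the choice of $\beta$,
$$|\langle J,\phi\rangle|\le C\big(r^\beta\delta^{1/(n+1)}+r^{5\beta-\gamma}\delta^{-n-2}\big)\|\phi\|_{W^{1,p}}\le Cr^{-\beta}\|\phi\|_{W^{1,p}}.$$
In $\partial_e\mathsf A_\nu\sigma$, the derivative can be put on $\psi$, which gains a factor $\ell^{-1}$. Consequently
$$|\langle\sigma_\nu,\phi\rangle|\le C\|\phi\|_{W^{1,p}},\qquad |\langle\partial_e\sigma_\nu,\phi\rangle|\le Cr^{-\beta/2}\|\phi\|_{W^{2,p}}.\tag{7.6}$$

*Step 3: summation.* We have $Y\cdot\nabla a=\sum\theta\chi_\nu^2\sigma_\nu$, and
$$Y\cdot\nabla(\theta\chi_\nu^2\sigma_\nu)=\big(Y\cdot\nabla(\theta\chi_\nu^2)\big)\sigma_\nu+\theta\chi_\nu^2\big(\theta R\,\partial_e\sigma_\nu+(Y-\theta Re)\cdot\nabla\sigma_\nu\big).$$
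By (7.6), both $Y\cdot\nabla a$ and $(Y\cdot\nabla)^2a$ have norm $O(\theta)$ as functionals on $W^{2,p}_0$ of any unit ball. Test against $u\bar v$ and sum over a partition of unity at unit scale. This proves the form bounds. Finally, (7.3) follows from (6.1) and Step 1. ∎

In particular, $[P_z,A]$ is a bounded form on $H^2$.

**Lemma 13.** *Let $\lambda_0\in\mathcal I$ and $P=P_{\lambda_0}$. There are $c,C>0$ such that, for all $u\in H^2$,*
$$c\|u\|_{\mathcal G}^2\le\langle[P,A]u,u\rangle+C\|\theta^{1/2}Pu\|^2.\tag{7.7}$$

*Proof.* Use (5.1) with $V=\lambda_0\mu_0-q_0$, $E=0$ and $h=\tau\ell_\nu e_\nu$. Average in $\tau$, multiply by $\theta(x_\nu)$, and sum. For every $M$ we get
$$M\|\theta^{1/2}u\|^2\le4\int\theta\,\mathcal H[\nabla u]+\|u\|_{\mathcal G}^2+C_M\big(\|\theta^{1/2}Pu\|^2+\|u\|^2_{L^2(r<R_M)}\big).$$
Ellipticity gives $\|u\|_{\mathcal G}\le C(\|\theta^{1/2}u\|+\|\theta^{1/2}Pu\|)$. For large $M$, (7.3) therefore yields (7.7) with the extra term $C\|u\|^2_{L^2(r<R_M)}$ on the right.

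If (7.7) were false, there would be $u_j$ with $\|u_j\|_{\mathcal G}=1$ and
$$\langle[P,A]u_j,u_j\rangle+j\|\theta^{1/2}Pu_j\|^2\le1/j.$$
By (7.3), $\theta^{1/2}Pu_j\to0$. Every weak limit lies in $L^2_{-(1-\varepsilon)/2}$ and solves $Pu=0$. It vanishes by Theorem 2 and unique continuation. So the extra term tends to zero, which contradicts the estimate just proved. ∎

### 7.3. The differential inequality

Let $U_t=e^{tA}$ be the unitary group induced by the flow $\varphi_t$ of $Y$. All derivatives of $Y$ of positive order are bounded, and $|Y|\le C\langle x\rangle$. So $U_t$ is uniformly bounded in $H^2$ and in $\|\cdot\|_{\mathcal G}$ for $|t|\le1$.

Put $P_z(t)=U_{-t}P_zU_t$. As a form on $H^2$, its derivative is $P_z'(t)=[P_z(t),A]$. By Lemma 12,
$$|\langle(P_z'(t)-P_z'(0))u,v\rangle|\le C|t|\,\|u\|_{\mathcal G}\|v\|_{\mathcal G}.\tag{7.8}$$

We also have $P_z(t)\to P_z$ in $\mathcal B(H^2,L^2)$ as $t\to0$, with or without the weight $\theta^{1/2}$. For the Laplacian this is clear. For $a=\mu_0$ or $q_0$, the measure $Y\cdot\nabla a$ has bounded mass on unit balls, so the bounded function $a\circ\varphi_t-a$ is $O(t)$ in $L^1$ on unit balls. For the short-range terms, the same difference tends to zero in $L^1$ uniformly on unit balls, by their decay. Hölder's and Sobolev's inequalities give the assertion.

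Let $z=\lambda+i\eta$ be close to $\lambda_0\in\mathcal I$, with $\eta>0$. For $0\le t\le t_0$, with $t_0$ small, set
$$B_t=P_z-i\big(P_z(t)-P_z\big).$$
By (7.8),
$$-\operatorname{Im}\langle B_tu,u\rangle=\eta\int\mu|u|^2+t\langle[P_\lambda,A]u,u\rangle+O(t^2)\|u\|_{\mathcal G}^2.$$
The form $[P_\lambda-P_{\lambda_0},A]$ is small with respect to $\|\cdot\|_{\mathcal G}$. Likewise $\|\theta^{1/2}(B_t-P_{\lambda_0})u\|$ is at most a small multiple of $\|u\|_{\mathcal G}$. Lemma 13 therefore gives
$$\eta\int\mu|u|^2+ct\|u\|_{\mathcal G}^2\le|\langle B_tu,u\rangle|+Ct\|B_tu\|^2.\tag{7.9}$$
The same holds for $B_t^*$. Here $t_0$ and the constants are independent of $\eta$.

By (7.9) and ellipticity, $\|u\|_{H^2}\le C_\eta\|B_tu\|$. The map $t\mapsto B_t\in\mathcal B(H^2,L^2)$ is norm continuous, and $B_0=P_z$ is invertible. So every $B_t$ is invertible, and similarly every $B_t^*$.

Take $f\in C_c^\infty$ with $\|f\|_{L^2_s}=1$. Put
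$$u=B_t^{-1}f,\qquad u^*=(B_t^*)^{-1}f,\qquad h_z(t)=\langle u,f\rangle=\langle f,u^*\rangle.$$
By (7.9),
$$\|u\|_{\mathcal G}^2+\|u^*\|_{\mathcal G}^2\le C\big(1+|h_z(t)|/t\big).\tag{7.10}$$
Since $|h_z|\le C\|u\|_{\mathcal G}$, it follows that $|h_z(t_0)|\le C$.

We have $h_z'=-\langle(\partial_tB_t)u,u^*\rangle$, and a direct computation gives
$$\partial_tB_t=-i[B_t,A]+(1-i)\big(P_z'(t)-P_z'(0)\big).$$
Differentiating $\langle(B_tU_\tau-U_\tau B_t)u,u^*\rangle$ at $\tau=0$ shows that
$$\langle[B_t,A]u,u^*\rangle=\langle Au,f\rangle+\langle f,Au^*\rangle.$$
This is $O(\|u\|_{\mathcal G}+\|u^*\|_{\mathcal G})$, because $s>(1+\varepsilon)/2$. With (7.8) and (7.10), we conclude that
$$|h_z'(t)|\le Ct^{-1/2}\big(1+|h_z(t)|\big).$$
Gronwall's inequality gives, uniformly in $z$ and $f$,
$$|h_z(t)|\le C,\qquad |h_z(t)-h_z(0)|\le C\sqrt t,\qquad \|u\|_{\mathcal G}+\|u^*\|_{\mathcal G}\le Ct^{-1/2}.\tag{7.11}$$

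It remains to compare two nearby points $z$ and $z'$. Let $u$ correspond to $z$ and $u^*$ to $z'$. Put $R=|z-z'|^{-1}$ and $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty$ is real and equals $1$ near $0$. Then
$$\langle u,\chi_Rf\rangle-\langle\chi_Rf,u^*\rangle=\big\langle(B_t(z')\chi_R-\chi_RB_t(z))u,u^*\big\rangle.$$
The operator on the right has order one, with coefficients $O(1/R)$ supported in $\{r\le CR\}$. By (7.11), the right side is $O(R^{-\varepsilon}/t)$. Removing $\chi_R$ on the left costs $O(R^{-\varepsilon}t^{-1/2})$. Hence
$$|h_z(0)-h_{z'}(0)|\le C\big(\sqrt t+|z-z'|^\varepsilon/t\big).$$
Choose $t=|z-z'|^{2\varepsilon/3}$. By polarization and density,
$$\|P_z^{-1}\|_{L^2_s\to L^2_{-s}}\le C,\qquad \|P_z^{-1}-P_{z'}^{-1}\|_{L^2_s\to L^2_{-s}}\le C|z-z'|^{\varepsilon/3}.$$
Weighted elliptic estimates replace $L^2_{-s}$ by $H^2_{-s}$. Complex conjugation gives the lower half-plane. This proves Theorem 3, and with it Theorem 1. ∎
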